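\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjectures}[theorem]{Conjectures}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\mult}{mult}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\RS}{\mathrm{RS}}
\newcommand{\ordm}{\mathbf{m}}
\newcommand{\e}{\mathbf{e}}

\title{The Degree Conjecture holds for every tree, in every order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Which eigenvalue multiplicities can be guaranteed for a tree if we know
only its vertex degrees? Suppose that the vertices of degree at least
three have degrees $d_1,\dots,d_k$. The Degree Conjecture predicts that
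the tree is the graph of a real symmetric matrix with eigenvalues of
multiplicities $d_1-1,\dots,d_k-1$, all of whose other eigenvalues are
simple. This was known for linear trees.

We prove the conjecture for all trees. Moreover, the multiplicities can
occur in any order that begins and ends with a simple eigenvalue, and
each such order is achieved by an open set of eigenvalue placements. As
a consequence we obtain the conjectured bound on the minimum number of
simple eigenvalues of a tree. We also extend the Degree Conjecture to the
cut vertices of an arbitrary connected graph.
\end{abstract}

\maketitle

{\footnotesize\tableofcontents}

\section{Introduction}

The inverse eigenvalue problem for a graph $G$ asks for the spectra of
the real symmetric matrices whose nonzero off-diagonal entries lie exactly
on the edges of $G$. A large part of the subject concerns trees, and in
particular the lists of eigenvalue multiplicities that a given tree
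allows; see the monograph of Johnson and Saiago~\cite{JS18}. These lists
are understood for generalized stars~\cite{JLS03} and, more generally,
for \emph{linear} trees, in which all vertices of degree at least three
lie on one path~\cite{JW22}. Almost all trees are nonlinear~\cite{WWJ20},
however, and nonlinear trees behave differently. Barioli and
Fallat~\cite{BF04} showed that a multiplicity list can impose an equation
on the eigenvalues. Fallat, Hall, Levene, Meyer, Nasserasr, Oblak and
\v Smigoc~\cite{FHLMNOS} showed that it can determine them completely, up
to shifting and scaling, and they disproved two general conjectures about
which lists occur.

The Degree Conjecture is a general prediction of a different kind. If
$\lambda$ is an eigenvalue of each of the $d$ branches at a vertex of
degree $d$, then it is an eigenvalue of the whole matrix with multiplicity
at least $d-1$. The conjecture asserts that multiplicities of this size can
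be obtained for all vertices at once, at distinct eigenvalues. A companion
conjecture asserts that the number of simple eigenvalues can be brought
down to at most two more than the number of vertices of degree two. Johnson,
Nuckols and Spicer~\cite{JNS13} proved both statements for trees whose
vertices of degree at least three lie on a longest path, and Johnson and
Wakhare~\cite{JW22} proved them for all linear trees. See~\cite{BCJAS16,JS18}
for further discussion. To our knowledge, both have remained open for
nonlinear trees.

The required matrices are very special. If there is no vertex of degree
two, then every eigenvalue other than the two extreme ones must be
multiple. The usual perturbation tool, the Strong Spectral
Property~\cite{BFHHLS17}, is not available in general, because a matrix of
a tree with that property has no eigenvalue of multiplicity greater than
two~\cite{BFH05}.

Our construction resembles the one in~\cite{FHLMNOS}. There, duplicated
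branches supply multiple eigenvalues, and the matrix is built greedily,
one level at a time, so that different levels share eigenvalues and the
multiplicities grow further. That construction needs all vertices on a
level to behave alike. In Section~\ref{sec:resonant} we instead ask for one
such coincidence at each individual vertex, and we call the resulting
matrices \emph{resonant}. In Section~\ref{sec:greedy} we build them one
vertex at a time. The eigenvalue belonging to a new vertex is not
prescribed in advance. It is read off from the part of the tree already
built, and then copied onto the children of that vertex.

Each new vertex disturbs the earlier coincidences, and we repair them with
the implicit function theorem. This use of the theorem is due to Johnson,
Sutton and Witt~\cite{JSW09} and was developed in~\cite{JNS13,JW22}. The
main difficulty in such arguments is to show that a Jacobian has full
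rank. Here the rank grows at each step for a simple reason: the new
eigenvalue moves along a curve of matrices on which all of the earlier
eigenvalues stand still.

The main result is Theorem~\ref{thm:main}. It realizes the conjectured
multiplicities on every tree and in every admissible order. It also shows
that, unlike the lists of~\cite{BF04,FHLMNOS}, these lists impose no
equation on the eigenvalues. We deduce the two conjectures in
Section~\ref{sec:conj}, and we pass from trees to all connected graphs in
Section~\ref{sec:graphs}.

\section{Setup and notation}

\subsection{Standard notation}
For a simple graph $G$, let $\cS(G)$ be the set of real symmetric matrices
$A=(a_{i,j})$, indexed by $V(G)$, such that for $i\ne j$ we have
$a_{i,j}\neq0$ exactly when $\{i,j\}$ is an edge. This is an open subset
of the vector space with one coordinate for each vertex and each edge, and
derivatives on $\cS(G)$ are taken in that space. We write $A[H]$ for the
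principal submatrix on a subgraph $H$, $\sigma(A)$ for the spectrum as a
multiset, and $\mult(\lambda,A)$ for the multiplicity of $\lambda$. The
notation $\lambda^{(m)}$ stands for $m$ copies of $\lambda$, where $m=0$
is allowed. The standard basis vector at a vertex $v$ is $\e_v$. A vector
is \emph{nowhere zero} if none of its entries vanishes.

Throughout, $T$ is a tree with at least two vertices. A vertex is a
\emph{leaf} if it has degree one and is \emph{inner} otherwise, and $I(T)$
is the set of inner vertices. A \emph{branch} at $v$ is a component $B$ of
$T-v$, and $v_B$ denotes the neighbour of $v$ in $B$. If $T$ has $n$
vertices, then counting edges gives
\begin{equation}\label{eq:count}
\sum_{v\in I(T)}(\deg v-1)=n-2 .
\end{equation}

\subsection{Multiplicity lists and two conjectures}
The \emph{ordered multiplicity list} of $A$ records the multiplicities of
its distinct eigenvalues from the smallest eigenvalue to the largest.
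Forgetting the order gives the \emph{unordered multiplicity list}. A list is
\emph{realizable} for $G$ if it belongs to some $A\in\cS(G)$.

Let $D_2(T)$ be the number of vertices of degree two, and let $U(T)$ be the
least number of simple eigenvalues of a matrix in $\cS(T)$. The
\emph{degree list} of $T$ is the unordered list that has an entry
$\deg v-1$ for each vertex $v$ of degree at least three, together with
$2+D_2(T)$ entries equal to $1$. By~\eqref{eq:count}, its sum is $n$.

\begin{conjectures}[see {\cite{JNS13,JS18}}]\label{conj}
Let $T$ be a tree.
\begin{enumerate}
\item \textup{(Degree Conjecture.)} The degree list of $T$ is realizable
for $T$.
\item \textup{(Minimum number of $1$'s.)} $U(T)\le 2+D_2(T)$.
\end{enumerate}
\end{conjectures}

\subsection{Geometric point of view}
Let $\ordm$ be an ordered list with $q\ge2$ entries. For each matrix in
$\cS(G)$ with this list, take the $q-1$ gaps between consecutive distinct
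eigenvalues and scale them to have sum $1$. The resulting points form the
moduli space $\RS(G,\ordm)$ of~\cite{FHLMNOS}, a subset of the open simplex
of dimension $q-2$. The list is \emph{spectrally arbitrary} for $G$ if this
subset is the whole open simplex. The moduli spaces constructed
in~\cite{FHLMNOS} have dimension at most three, however large $q$ is.

\subsection{Eigenvectors on trees}
We will use the fact that a simple eigenvalue of a symmetric matrix, and a
suitably signed unit eigenvector for it, depend smoothly on the matrix
near the given one. We also need the following classical facts; compare
\cite{Fie75,JS18}.

\begin{lemma}\label{lem:basic}
Let $A\in\cS(T)$.
\begin{enumerate}
\item An eigenvalue with a nowhere-zero eigenvector is simple.
\item The smallest and largest eigenvalues of $A$ have nowhere-zero
eigenvectors, and every eigenvalue of a proper principal submatrix lies
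strictly between them.
\item Let $B$ be a branch at $v$. If $x$ and $\xi$ are eigenvectors of $A$
and $A[B]$, respectively, for the same eigenvalue, then $x(v)\,\xi(v_B)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $x$ and $z$ be eigenvectors for the same eigenvalue, with $x$
nowhere zero. For any branch $B$ at any vertex $v$,
\[
0=\sum_{i\in B}\bigl(x(i)(Az)(i)-z(i)(Ax)(i)\bigr)
 =a_{v,v_B}\bigl(x(v_B)z(v)-z(v_B)x(v)\bigr).
\]
So the ratio $z(i)/x(i)$ agrees at the two ends of every edge, and is
therefore constant.

(2) Since $T$ is a tree, conjugation by a diagonal matrix of signs makes
all edge entries positive. After adding a multiple of the identity, the
Perron--Frobenius theorem gives the claims about the largest eigenvalue.
For the smallest, apply this to $-A$.

(3) Let $\lambda$ be the eigenvalue, and extend $\xi$ by zeros. Then
$(A-\lambda I)\xi=a_{v,v_B}\xi(v_B)\e_v$. Now multiply on the left by
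$x^\top$.
\end{proof}

\section{Duplicated branches and resonant matrices}\label{sec:resonant}

\subsection{One coincidence at each vertex}
Consider a vertex $v$ of degree $d$ whose branches are $d-1$ leaves and one
further branch $B$. Give all of these leaves the diagonal entry $\lambda$.
They are then duplicates in the sense of~\cite{JS08}, and collapsing them
to a single leaf, as in~\cite[Section~3]{FHLMNOS}, removes $d-2$ copies of
$\lambda$ from the spectrum. This is one fewer than the Degree Conjecture
requires. At $\lambda$, the characteristic polynomial of the collapsed
matrix is a nonzero multiple of that of $A[B]$. So the missing copy appears
exactly when $\lambda$ is also an eigenvalue of $A[B]$.

This is a coincidence between levels of the kind arranged
in~\cite[Section~4]{FHLMNOS}. The next definition asks for one at every
inner vertex, each of which is then a Parter vertex in the sense of the
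Parter--Wiener theory~\cite{Par60,Wie84}. During the construction we will
also impose the condition at a leaf that is about to become inner.

\begin{definition}\label{def:resonant}
Let $I(T)\subseteq W\subseteq V(T)$. A matrix $A\in\cS(T)$ is
\emph{resonant on $(T,W)$} if there are distinct real numbers $\lambda_v$,
$v\in W$, such that for every $v\in W$ and every branch $B$ at $v$, the
matrix $A[B]$ has a nowhere-zero eigenvector $\psi_{v,B}$ with eigenvalue
$\lambda_v$. We call the vertices of $W$ \emph{marked}, and we call
$\lambda_v$ the \emph{label} of $v$.
\end{definition}

By Lemma~\ref{lem:basic}(1), $\lambda_v$ is a simple eigenvalue of $A[B]$.
We extend $\psi_{v,B}$ by zeros to all of $T$. Its entry at $v_B$ is
nonzero, so we may scale it so that
\begin{equation}\label{eq:psi}
(A-\lambda_vI)\psi_{v,B}=\e_v .
\end{equation}

\begin{example}\label{ex:double}
Let $T$ consist of adjacent vertices $u$ and $v$, each carrying two leaves.
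List $u$ and its leaves first, then $v$ and its leaves. For $t\ne0$, let
\[
A=\begin{pmatrix}
0&1&1&t&0&0\\
1&-1&0&0&0&0\\
1&0&-1&0&0&0\\
t&0&0&0&1&1\\
0&0&0&1&1&0\\
0&0&0&1&0&1
\end{pmatrix}.
\]
The leading $3\times3$ block has the eigenvector $(2,1,1)^\top$ with
eigenvalue $1$. The trailing block has the eigenvector $(-2,1,1)^\top$ with
eigenvalue $-1$. So $A$ is resonant on $(T,\{u,v\})$, with $\lambda_u=-1$
and $\lambda_v=1$. Its spectrum is
\[
\bigl\{-\sqrt{4+t^2},\ (-1)^{(2)},\ 1^{(2)},\ \sqrt{4+t^2}\bigr\}.
\]
\end{example}

\subsection{The spectrum of a resonant matrix}
Resonance determines all multiplicities. It also determines which of the
eigenvalues occur in each branch.

\begin{proposition}\label{prop:spectrum}
Let $A$ be resonant on $(T,W)$, with smallest eigenvalue $\alpha$ and
largest eigenvalue $\beta$.
\begin{enumerate}
\item For $v\in W$, the kernel of $A-\lambda_vI$ consists of the vectors
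$\sum_Bc_B\psi_{v,B}$ with $\sum_Bc_B=0$, where $B$ runs over the branches
at $v$.
\item All labels lie strictly between $\alpha$ and $\beta$, and
\[
\sigma(A)=\{\alpha,\beta\}\cup\{\lambda_v^{(\deg v-1)}:v\in W\}.
\]
\item Let $\mu$ be an eigenvalue of $A$ and let $p$ be a vertex. Unless $p$
is marked and $\mu=\lambda_p$, some eigenvector for $\mu$ is nonzero at $p$.
\item Let $\mu$ be an eigenvalue of $A$, and let $C$ be a branch at an
inner vertex $p$. Then
\[
\mult(\mu,A[C])=
\begin{cases}
1&\text{if }\mu=\lambda_p,\\
\deg u-2&\text{if $\mu=\lambda_u$ for some $u\in I(T)$ lying in $C$,}\\
0&\text{otherwise.}
\end{cases}
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(1) A vector in the kernel vanishes at $v$, by Lemma~\ref{lem:basic}(3).
Its restriction to a branch $B$ at $v$ therefore lies in the kernel of
$A[B]-\lambda_vI$, and so is a multiple of $\psi_{v,B}$. By~\eqref{eq:psi},
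\[
(A-\lambda_vI)\sum_Bc_B\psi_{v,B}=\Bigl(\sum_Bc_B\Bigr)\e_v,
\]
and the claim follows.

(2) The first assertion is Lemma~\ref{lem:basic}(2). By (1), $\lambda_v$
has multiplicity $\deg v-1$. By~\eqref{eq:count}, the labels account for
all but two of the eigenvalues, and those two are $\alpha$ and $\beta$.

(3) For $\mu\in\{\alpha,\beta\}$, use Lemma~\ref{lem:basic}(2). Otherwise
$\mu=\lambda_u$ for an inner vertex $u\ne p$. Let $B$ be the branch at $u$
containing $p$, and let $B'$ be another branch at $u$. Then
$\psi_{u,B}-\psi_{u,B'}$ is an eigenvector that is nonzero at $p$.

(4) We have already noted the first case, so suppose that
$\mu\ne\lambda_p$. By (3) and Lemma~\ref{lem:basic}(3), every eigenvector
of $A[C]$ for $\mu$ vanishes at $p_C$. Its extension by zeros is then an
eigenvector of $A$. Hence $\mult(\mu,A[C])$ is the dimension of the space
of vectors in the kernel of $A-\mu I$ that are supported in $C$.

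This dimension is zero if $\mu\in\{\alpha,\beta\}$. If $\mu=\lambda_u$ with
$u$ inner, then by (1) the support of any eigenvector is a union of
branches at $u$. When $u\in C$, exactly $\deg u-1$ of those branches lie in
$C$, so the dimension is $\deg u-2$. When $u\notin C$, a single branch at
$u$ contains both $C$ and $p$. Then no branch at $u$ lies in $C$, and the
dimension is zero.
\end{proof}

\subsection{Regular matrices}
Let $A$ be resonant on $(T,W)$, and let $X$ be a symmetric matrix near $A$.
For $v\in W$ and a branch $B$ at $v$, let $\phi_{v,B}(X)$ be the eigenvalue
of $X[B]$ near $\lambda_v$. Let $\phi_-(X)$ and $\phi_+(X)$ be the smallest
and largest eigenvalues of $X$. All of these eigenvalues are simple at
$X=A$, so
\[
\Phi=\bigl(\phi_-,\ \phi_+,\ (\phi_{v,B})_{v,B}\bigr)
\]
is a smooth map near $A$.

\begin{definition}\label{def:regular}
A matrix $A$ is \emph{regular on $(T,W)$} if it is resonant on $(T,W)$ and
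the derivative of $\Phi$ on $\cS(T)$ is surjective at $A$.
\end{definition}

In particular, if $A$ is regular, then every value near $\Phi(A)$ is taken
by $\Phi$ at some matrix of $\cS(T)$ near $A$.

\begin{example}\label{ex:base}
Let $T$ be a single edge $\{r,v\}$, let $W=\{v\}$, and let
$A=\left(\begin{smallmatrix}a&t\\t&b\end{smallmatrix}\right)$ with
$t\neq0$. Then $A$ is resonant, with $\lambda_v=a$. The map
\[
(a,b,t)\mapsto(a,\ a+b,\ ab-t^2)
\]
has Jacobian determinant $-2t\ne0$. The two eigenvalues are distinct, so
they form local coordinates equivalent to the trace and the determinant.
Hence $A$ is regular.
\end{example}

\section{A greedy construction}\label{sec:greedy}

We grow regular matrices by two operations. The first attaches a leaf to a
marked vertex, and the second marks the new leaf. Throughout this section,
$A$ is regular on $(T,W)$, the vertex $v$ is marked, and $T'$ is obtained
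from $T$ by attaching a new leaf $y$ to $v$. Note that $I(T')\subseteq W$.

\subsection{Adding a leaf}
The new leaf receives the label of $v$ as its diagonal entry. The next
lemma is analogous to the Augmentation Lemma of~\cite{BBFHHLSY20}, with
regularity in place of the Strong Spectral Property.

\begin{lemma}\label{lem:add}
There are $\delta>0$ and a smooth curve of symmetric matrices $A(t)$,
$0\le t<\delta$, with the following properties.
\begin{enumerate}
\item $A(0)=A\oplus(\lambda_v)$, and the $(v,y)$ entry of $A(t)$ is $t$.
\item For $t>0$, the matrix $A(t)$ is regular on $(T',W)$, with the same
labels and the same extreme eigenvalues as $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the vector space of symmetric matrices $X=(x_{i,j})$,
indexed by $V(T')$, whose off-diagonal entries vanish outside the edges of
$T'$. Put $A_0=A\oplus(\lambda_v)\in\mathcal V$.

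For $u\in W\setminus\{v\}$, the branches of $T'$ at $u$ are those of $T$,
except that $y$ is added to the one containing $v$. The branches of $T'$ at
$v$ are those of $T$ together with $\{y\}$. Since the labels are distinct,
$\lambda_u$ is a simple eigenvalue of $A_0[B]$ for every $u\in W$ and every
branch $B$ of $T'$ at $u$. The extreme eigenvalues of $A_0$ are those of
$A$ and are simple, by Proposition~\ref{prop:spectrum}(2). So the formulas
defining $\Phi$, applied to $(T',W)$, give a smooth map $\Psi$ near $A_0$
in $\mathcal V$.

On the hyperplane $x_{v,y}=0$ we have, after reordering coordinates,
\[
\Psi\bigl(X\oplus(a)\bigr)=\bigl(\Phi(X),a\bigr).
\]
Since $A$ is regular, the derivative of $\Psi$ along this hyperplane is
surjective at $A_0$. The implicit function theorem gives a smooth curve
$A(t)$ in $\mathcal V$ that satisfies (1) and on which $\Psi$ is constant.
In particular, the $(y,y)$ entry of $A(t)$ is $\lambda_v$.

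For small $t>0$ we have $A(t)\in\cS(T')$, and the derivative of $\Psi$ is
still surjective at $A(t)$. It remains to check that the eigenvector $\psi$
of $A(t)[B]$ for $\lambda_u$ is nowhere zero, for each $u\in W$ and each
branch $B$ at $u$. This is trivial for $B=\{y\}$. In all other cases,
$\psi$ is nonzero at the vertices of $B$ that lie in $T$, by continuity.
If $B$ also contains $y$, then $u\ne v$, and row $y$ of the eigenvector
equation gives
\[
(\lambda_u-\lambda_v)\,\psi(y)=t\,\psi(v)\ne0 .\qedhere
\]
\end{proof}

By Proposition~\ref{prop:spectrum}(2), the spectrum of $A(t)$ is
$\sigma(A)\cup\{\lambda_v\}$, independently of $t$. By a \emph{gap} of this
spectrum we mean an open interval between two consecutive distinct
eigenvalues.

\subsection{Marking the new leaf}
The only branch of $T'$ at $y$ is $T$. To mark $y$, we must therefore
choose an eigenvalue of $A(t)[T]$ as its label. The following lemma is the
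central step of the paper. It shows that the label can be chosen in any gap
without losing regularity.

\begin{lemma}\label{lem:mark}
Suppose that $W=I(T')$. Let $A(t)$ be the curve from Lemma~\ref{lem:add},
and let $J$ be a gap of its spectrum. Then for some $t\in(0,\delta)$ the
matrix $A(t)$ is regular on $(T',W\cup\{y\})$, with the same labels on $W$
and with $\lambda_y\in J$.
\end{lemma}

\begin{proof}
We first find a candidate for the label. For $t>0$, let $E_\kappa(t)$ be
the orthogonal projection onto the eigenspace of $A(t)$ for $\kappa$, and
put
\[
g_t(s)=\e_y^\top\bigl(A(t)-sI\bigr)^{-1}\e_y
      =\sum_\kappa\frac{\|E_\kappa(t)\e_y\|^2}{\kappa-s},
\]
where $\kappa$ runs over the distinct eigenvalues. Since $y$ is not marked,
every numerator is positive, by Proposition~\ref{prop:spectrum}(3). Thus
$g_t$ increases from $-\infty$ to $+\infty$ on $J$, with positive
derivative. It has a unique zero $\nu(t)\in J$, and $\nu$ is a smooth
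function on $(0,\delta)$.

Let $z=(A(t)-\nu(t)I)^{-1}\e_y$. Then $z(y)=g_t(\nu(t))=0$. Row $y$ of the
equation $(A(t)-\nu(t)I)z=\e_y$ gives $t\,z(v)=1$, so $z(v)\ne0$. The other
rows show that the restriction of $z$ to $T$ is an eigenvector of $A(t)[T]$
with eigenvalue $\nu(t)$.

As $t\to0$ we have $A(t)[T]\to A$. So every accumulation point of $\nu(t)$
is an eigenvalue of $A$, and must be an endpoint of $J$. Since $\nu$ is
continuous, there is only one accumulation point. Therefore
\begin{equation}\label{eq:limit}
\nu(t)\to\mu\ \text{ as }t\to0,\qquad \mu\in\sigma(A),\qquad
\nu(t)\ne\mu\ \text{ for }t>0 .
\end{equation}

Next we show that $z$ is nowhere zero on $T$ for all small $t>0$. Consider
an inner vertex $p\neq v$ of $T$, and a branch $C$ at $p$ that does not
contain $v$. Then $C$ is also a branch of $T'$ at $p$, and its vertices
have the same degrees in both trees. Applying
Proposition~\ref{prop:spectrum}(4) to $A$ and to $A(t)$, we get
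\[
\mult(\mu,A(t)[C])=\mult(\mu,A[C]).
\]
Also $A(t)[C]\to A[C]$. So there is a fixed neighbourhood of $\mu$ that,
for small $t$, contains no eigenvalue of $A(t)[C]$ other than possibly
$\mu$ itself. By~\eqref{eq:limit}, and since there are finitely many
choices of $C$, we conclude that for all small $t>0$,
\begin{equation}\label{eq:avoid}
\nu(t)\notin\sigma(A(t)[C])\quad\text{for every such branch $C$.}
\end{equation}

Suppose that for such a $t$ the vector $z$ vanishes somewhere on $T$. Let
$p$ be a vertex of $T$ with $z(p)=0$ that is as close to $v$ as possible.
Then $p\ne v$, and $z$ is nonzero at the neighbour of $p$ in the direction
of $v$. Row $p$ of the eigenvector equation forces $z$ to be nonzero at a
second neighbour of $p$. Thus $p$ is an inner vertex of $T$. Let $C$ be the
branch at $p$ containing this second neighbour. Since $z(p)=0$, the
restriction of $z$ to $C$ is an eigenvector of $A(t)[C]$ for $\nu(t)$. This
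contradicts~\eqref{eq:avoid}.

As $W=I(T')$, every old label is an eigenvalue of $A(t)$, and so differs
from $\nu(t)$. We have shown that for all small $t>0$, the matrix $A(t)$ is
resonant on $(T',W\cup\{y\})$, with $\lambda_y=\nu(t)$.

Finally, we choose $t$ so as to obtain regularity. By~\eqref{eq:limit},
$\nu$ is not constant on any interval $(0,\varepsilon)$. Hence there are
arbitrarily small $t_0>0$ with $\dot\nu(t_0)\ne0$, and we fix one for which
$A(t_0)$ is resonant as above. Marking $y$ appends the single coordinate
$\phi_{y,T}$ to the map $\Psi$ from the proof of Lemma~\ref{lem:add}. The
derivative of $\Psi$ at $A(t_0)$ is surjective. Its kernel contains the
tangent vector $\dot A(t_0)$, because $\Psi$ is constant on the curve.
On the other hand, $\phi_{y,T}(A(t))=\nu(t)$ for $t$ near $t_0$. So the
derivative of $\phi_{y,T}$ takes the nonzero value $\dot\nu(t_0)$ on this
tangent vector. It follows that the derivative of $(\Psi,\phi_{y,T})$ is
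surjective at $A(t_0)$.
\end{proof}

\section{The main theorem}

We now run the construction along a depth-first search. This order ensures
that a marked leaf receives a child immediately, which is what the
hypothesis of Lemma~\ref{lem:mark} requires.

\begin{theorem}\label{thm:main}
Let $T$ be a tree with at least three vertices, and let $v_1,\dots,v_k$ be
its inner vertices, listed in any order. Put
\[
\ordm=(1,\ \deg v_1-1,\ \dots,\ \deg v_k-1,\ 1).
\]
\begin{enumerate}
\item There is a matrix $A$ that is regular on $(T,I(T))$ and whose labels
satisfy $\lambda_{v_1}<\dots<\lambda_{v_k}$.
\item The ordered multiplicity list of $A$ is $\ordm$.
\item Every sufficiently small perturbation of the $k+2$ distinct
eigenvalues of $A$ is realized in $\cS(T)$ with the same multiplicities.
In particular, $\RS(T,\ordm)$ has nonempty interior in the simplex of
dimension $k$.
\end{enumerate}
\end{theorem}

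\begin{proof}
Root $T$ at a leaf $y_1$, and let $y_1,\dots,y_n$ be the order in which a
depth-first search first visits the vertices. Every vertex then comes after
its parent. Moreover, if $y_i$ has a child, then $y_{i+1}$ is a child of
$y_i$. Let $T_j$ be the subtree on $y_1,\dots,y_j$, and let
$W_j=I(T)\cap V(T_j)$. Note that $I(T_j)\subseteq W_j$.

We claim that for $2\le j\le n$ there is a regular matrix on $(T_j,W_j)$
whose labels increase in the order inherited from $v_1,\dots,v_k$. Since
$n\ge3$, we have $W_2=\{y_2\}$. So the case $j=2$ is Example~\ref{ex:base}.

Suppose that the claim holds for some $j$ with $2\le j<n$. Let $y=y_{j+1}$,
and let $v$ be its parent. The only child of $y_1$ is $y_2$, so $v\neq y_1$.
Thus $v$ has both a parent and a child in $T$, and $v\in W_j$.
Lemma~\ref{lem:add} gives a curve $A(t)$ of regular matrices on
$(T_{j+1},W_j)$ with unchanged labels. If $y$ is a leaf of $T$, then
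$W_{j+1}=W_j$, and the claim holds for $j+1$.

Otherwise $W_{j+1}=W_j\cup\{y\}$. Each $y_i\in W_j$ has its parent and its
child $y_{i+1}$ in $T_{j+1}$, so $W_j=I(T_{j+1})$. By
Proposition~\ref{prop:spectrum}(2), the distinct eigenvalues of $A(t)$ are
the labels on $W_j$, one smaller number and one larger number. There is
therefore a gap $J$ in the position that the prescribed order assigns to
$y$ among the vertices of $W_j$. Lemma~\ref{lem:mark}, applied to $J$,
proves the claim for $j+1$.

Taking $j=n$ gives (1), and Proposition~\ref{prop:spectrum}(2) gives (2).

For (3), let $\alpha$ and $\beta$ be the extreme eigenvalues of $A$, and let
$\alpha',\beta'$ and $\lambda'_v$ be close to $\alpha,\beta$ and
$\lambda_v$. By regularity, there is a matrix $X\in\cS(T)$ near $A$ with
\[
\phi_-(X)=\alpha',\qquad \phi_+(X)=\beta',\qquad
\phi_{v,B}(X)=\lambda'_v\ \text{ for all $v\in I(T)$ and all $B$.}
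\]
The eigenvectors of the branches remain nowhere zero, by continuity. So $X$
is resonant with labels $\lambda'_v$, and Proposition~\ref{prop:spectrum}(2)
shows that it has the required spectrum.
\end{proof}

\section{Resolution of two conjectures}\label{sec:conj}

Theorem~\ref{thm:main} proves the Degree Conjecture, and it also determines
exactly which orderings of the degree list occur.

\begin{corollary}\label{cor:degree}
For every tree $T$ with at least two vertices, the degree list is
realizable. An ordering of the degree list is realizable if and only if its
first and last entries are $1$.
\end{corollary}

\begin{proof}
The condition is necessary by Lemma~\ref{lem:basic}(1) and (2). The tree
with two vertices has the list $(1,1)$, so suppose that $T$ is larger. An
inner vertex of degree two has $\deg v-1=1$. Hence, once the first and last
entries are removed, the remaining entries are the numbers $\deg v-1$ for
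$v\in I(T)$, in some order. Apply Theorem~\ref{thm:main} with that order.
\end{proof}

\begin{corollary}\label{cor:U}
Every tree $T$ with at least two vertices satisfies $U(T)\le2+D_2(T)$. In
particular, $U(T)=2$ whenever $T$ has no vertex of degree two.
\end{corollary}

\begin{proof}
The degree list has exactly $2+D_2(T)$ entries equal to $1$. Also
$U(T)\ge2$, because the extreme eigenvalues are always simple.
\end{proof}

This proves both parts of Conjectures~\ref{conj}.

\begin{example}
Let $T$ be the $31$-vertex tree in which the root has three children, each
of these has three children, and each of those nine vertices carries two
leaves. This nonlinear tree is the smallest lush hedge of height three in
the terminology of~\cite{FHLMNOS}. It is shown there that the list
$\{11,7,6,2,2,1,1,1\}$ imposes two linear equations and a cubic equation
on the eigenvalues.

The tree has ten vertices of degree three, three of degree four, and none
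of degree two. Its degree list therefore consists of ten $2$'s, three $3$'s
and two $1$'s. By Corollary~\ref{cor:degree}, exactly $\binom{13}{3}=286$
orderings of this list are realizable. By Theorem~\ref{thm:main}(3), each
of them has a moduli space of the full dimension $13$.
\end{example}

\begin{remark}
For linear trees, every realizable ordered list is spectrally
arbitrary~\cite{JW22}. Our construction places each new label close to an
existing eigenvalue, by~\eqref{eq:limit}, so the open sets that it produces
may be small. We do not know whether the lists in Theorem~\ref{thm:main}
are spectrally arbitrary for every tree.
\end{remark}

\section{Beyond trees}\label{sec:graphs}

Regularity also allows us to lower the multiplicities and to add edges. For
a vertex $v$ of a connected graph $G$, let $c(v)$ be the number of
components of $G-v$. In a tree this is $\deg v$, so the next theorem
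contains the Degree Conjecture. The last step of its proof follows the
supergraph argument of~\cite{BFHHLS17}.

\begin{theorem}\label{thm:graphs}
Let $G$ be a connected graph, let $v_1,\dots,v_k$ be distinct cut vertices
of $G$, where $k\ge1$, and let $m_i$ be integers with
$1\le m_i\le c(v_i)-1$. Then some matrix in $\cS(G)$ has eigenvalues
$\lambda_1<\dots<\lambda_k$ with multiplicities $m_1,\dots,m_k$,
respectively, and has all of its other eigenvalues simple.
\end{theorem}

\begin{proof}
Let $T$ be a spanning tree of $G$. Each component of $G-v$ is a union of
branches of $T$ at $v$, so $v_1,\dots,v_k$ are inner vertices of $T$. By
Theorem~\ref{thm:main}, there is a regular matrix $A$ on $(T,I(T))$ for
which the labels $\lambda_i:=\lambda_{v_i}$ are increasing. For each $i$,
\emph{select} $m_i+1$ branches of $T$ at $v_i$ that lie in different
components of $G-v_i$. No branches are selected at the other vertices.

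We first obtain the required multiplicities on $T$. By regularity, there
are matrices $A_1\in\cS(T)$ arbitrarily close to $A$ such that
$\phi_{v,B}(A_1)=\lambda_v$ for every selected branch, while all other
values $\phi_{v,B}(A_1)$ differ from each other and from the labels.

For $v\in I(T)$, choose a small open interval $N_v$ around $\lambda_v$.
Its closure should contain no other eigenvalue of $A$, or of any $A[B]$
with $B$ a branch at $v$, and these intervals should be disjoint. If $A_1$
is close enough to $A$, then:
\begin{itemize}
\item all eigenvalues of $A_1$ other than its two simple extreme
eigenvalues lie in these intervals;
\item for each branch $B$ at $v$, the only eigenvalue of $A_1[B]$ in $N_v$
is $\phi_{v,B}(A_1)$, and it has a nowhere-zero eigenvector;
\item the derivative of $\Phi$ on $\cS(T)$ is surjective at $A_1$.
\end{itemize}

Let $\mu\in N_v$, and let $s$ be the number of branches $B$ at $v$ for
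which $\mu\in\sigma(A_1[B])$. If $s\ge1$, then the argument for
Proposition~\ref{prop:spectrum}(1), applied to these $s$ branches, gives
$\mult(\mu,A_1)=s-1$. If $s=0$, then no eigenvector of $A_1$ for $\mu$
vanishes at $v$, so $\mult(\mu,A_1)\le1$. Hence $\lambda_i$ has multiplicity
$m_i$ in $A_1$, and all other eigenvalues of $A_1$ are simple.

Now we add the remaining edges. For a selected branch $B$ at $v_i$, let
$\widehat B$ be the component of $G-v_i$ that contains it. The matrix
$A_1[\widehat B]$ is a direct sum over branches of $T$ at $v_i$, of which
only $B$ is selected. So $\lambda_i$ is a simple eigenvalue of
$A_1[\widehat B]$. For symmetric $X$ near $A_1$, let
$\widehat\phi_{v_i,B}(X)$ be the eigenvalue of $X[\widehat B]$ near
$\lambda_i$.

These functions are smooth, and on $\cS(T)$ they agree near $A_1$ with the
corresponding coordinates of $\Phi$. Their joint derivative along $\cS(T)$
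is therefore surjective at $A_1$. Give every edge of $G$ outside $T$ a small
nonzero entry $\varepsilon$. By the implicit function theorem, the diagonal
entries and the entries on the edges of $T$ can be adjusted so that
$\widehat\phi_{v_i,B}=\lambda_i$ for all selected branches. This gives a
matrix $A_2\in\cS(G)$ that tends to $A_1$ as $\varepsilon\to0$.

The number $\lambda_i$ is an eigenvalue of $A_2[G-v_i]$ with multiplicity at
least $m_i+1$. By Cauchy interlacing, $\mult(\lambda_i,A_2)\ge m_i$. For
small $\varepsilon$, continuity of the eigenvalues shows that equality
holds and that all other eigenvalues of $A_2$ are simple.
\end{proof}

\end{document}
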